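\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Cb}{\mathbf C}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ic}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\af}{\mathfrak a}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
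\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\pagestyle{plain}
\title{A curve test for holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a non-singular irreducible complex variety and $f$ a
holomorphic function on a domain $U\subset X$. One calls $f$
\emph{holonomic}, or D-finite, when its derivatives of all orders span a
vector space of finite dimension over $\Cb(X)$. This means that $f$ solves
an algebraic integrable connection on a Zariski open set. Given a dominant
rational map $\pi:X\dashrightarrow Y$, we call $f$ \emph{holonomic along}
$\pi$ when its restrictions to the fibres are holonomic. Nothing is assumed
about how the differential equations vary from one fibre to the next. In
this paper we find all functions that are holonomic along maps
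$\pi_1,\dots,\pi_m$ whose sub-algebroids $T_{X/Y_i}$ generically generate the
Lie algebroid $T_X$. They are the finite sums
\[
  f=g_1e^{u_1}+\dots+g_re^{u_r},
\]
where the $g_j$ are holonomic and the $u_j$ are iterated integrals that
restrict to abelian integrals on the fibres of every $\pi_i$. It follows
that holonomicity can be tested on curves.

The known curve tests start from a module that is already algebraic.
P.~Deligne \cite{deligne} proved that regularity of a connection is detected
on curves transversal to the boundary. R.~K\"allstr\"om \cite[\S 6]{kallstrom}
extended this to smoothness of a module along a sub-algebroid, and used
O.~Gabber's integrability theorem to show that smoothness need only be
checked on generators of the sub-algebroid. Our question is the one that
comes before theirs: can the \emph{existence} of the module be read off
from curves, or from generating sub-algebroids?

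If the ordinary differential equations in the coordinate directions are
assumed to have coefficients that are rational in all the variables, the
answer is yes, and the proof is elementary \cite{lipshitz}. Without this
assumption the problem is of Hartogs' type. For rational and algebraic
functions its solution is classical \cite{bochner}. It was carried over to
transversal families of algebraic curves by R.~Sharipov and A.~Sukhov
\cite{sharipov}, and to families that generate the tangent algebroid by
J.~Merker \cite{merker}. For holonomic functions the literal analogue is
false. The functions
\[
  x^y\qquad\text{and}\qquad \frac{\sigma(z+w)}{\sigma(z)\sigma(w)},
  \quad\text{where } x=\wp(z),\ y=\wp(w),
\]
are holonomic in $x$ for fixed $y$ and in $y$ for fixed $x$, but each has
infinitely many linearly independent branches. We shall see that in two
variables these two examples are the models for all exceptions.

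The problem touches two neighbouring subjects.

\emph{Equations with parameters}\/: Along one fibration, $f$ solves a family
of linear equations, and such families have a Galois theory
\cite{cassidy}. The groups that occur here are of finite dimension; see
\cite{buium} and \cite{minchenko}. Our treatment of a single fibration in
Section~\ref{sec:one} is close in spirit to the projective isomonodromy of
\cite{mitschi}, although we need neither irreducibility nor regular
singularities. In \cite{gorchinskiy} isomonodromy is tested one parameter
at a time, but with the fibration fixed. The main work below lies in
comparing different fibrations.

\emph{Picard Lie algebroids}\/: On a product of two curves an exponent $u_j$
determines a closed $2$-form, hence a Picard Lie algebroid, and this has to
be generically trivial. Its class is therefore a combination of divisor
classes, which is why theta functions appear.

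We now describe the results, section by section.

Section~\ref{sec:fields} contains the definitions and the differential
algebra that we use. This material is standard.

Section~\ref{sec:gen} attaches to each $\pi_i$ a normal subgroup $\Gamma_i$
of a large differential Galois group $\Gamma$. K\"allstr\"om's argument with
Gabber's theorem, applied to the linearization of $f$, shows that $f$ and
its derivatives generate a field of finite transcendence degree
(Proposition~\ref{finite}). On such a field $\Gamma$ acts through the product
$\Gamma_1\cdots\Gamma_m$ (Proposition~\ref{product}).

Section~\ref{sec:one} decomposes $f$ with respect to a single fibration
(Proposition~\ref{onefib}).

Section~\ref{sec:main} glues these decompositions and proves the main
result, Theorem~\ref{main}, which was stated above. As a consequence $f$
continues analytically along every path outside an algebraic hypersurface,
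and it is holonomic if and only if its branches span a space of finite
dimension (Corollary~\ref{branches}). In particular, an entire function that
is holonomic in each variable separately is holonomic
(Corollary~\ref{entire}).

Section~\ref{sec:curves} contains the curve tests. The lines in $\Cb^n$ with
directions in a given set detect holonomicity if and only if the set is not
contained in a union of two hyperplanes (Theorem~\ref{lines}). Thus $2n-1$
directions in general position suffice, and $2n-2$ never do. In two
variables the factors $e^{u_j}$ are built from exponentials of products of
abelian integrals and from complex powers of theta quotients
(Theorem~\ref{two}). Finally, a holomorphic function that satisfies a
Fuchsian equation on every algebraic curve solves an algebraic connection
with regular singularities (Theorem~\ref{regular}). This is Deligne's
criterion with the connection removed from the hypothesis.

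All statements are birational, and we treat only sub-algebroids whose leaves
are algebraic.

\section{Differential fields}\label{sec:fields}
\subsection{Definitions}
Let $K$ be an algebraic closure of $\Cb(X)$ and put $T=\Der_\Cb(K)$, a Lie
algebroid over $K$. Fix a transcendence basis $x_1,\dots,x_n$ of $\Cb(X)$,
with partial derivatives $\partial_1,\dots,\partial_n\in T$. We shrink $X$ and
$U$ whenever convenient, so the $x_a$ may be used as coordinates. A
differential field is an extension of $\Cb(X)$ on which the $\partial_a$ act
as commuting derivations, and $L\langle f\rangle$ is the differential field
generated by $f$ over $L$.

A \emph{fibration} is a dominant rational map $\pi:X\dashrightarrow Y$. Its
sub-algebroid is $\g=\Der_{\Cb(Y)}(K)\subset T$. \emph{Adapted coordinates}
are a transcendence basis $(s,t)$ of $\Cb(X)$ in which the tuple $t$ is a
transcendence basis of $\Cb(Y)$. The partial derivatives $\partial_s$ then
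form a basis of $\g$, and they commute with the $\partial_t$. A subset of a
polydisc is \emph{thin} if it lies in a countable union of proper analytic
subsets.

\begin{definition}
Let $f$ be holomorphic on a domain $U\subset X$.
\begin{enumerate}
\item $f$ is \emph{holonomic along} $\pi$ if there is a polydisc
  $D'\times D''\subset U$, in adapted coordinates, such that $f(\cdot,t)$ is
  holonomic over $\Cb(s)$ for all $t$ in a subset of $D''$ that is not thin.
\item $f$ is an \emph{abelian integral} if its first derivatives are
  algebraic functions. It is \emph{abelian along} $\pi$ if, on some such
  polydisc, $f(\cdot,t)$ is an abelian integral for all $t$ outside a thin
  set.
\item $f$ is an \emph{iterated integral} if it is a linear combination, with
  algebraic functions as coefficients, of functions $v_1,\dots,v_r$ such
  that $dv_a=\sum_{b<a}v_b\,\omega_{ab}$ for algebraic $1$-forms
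  $\omega_{ab}$.
\end{enumerate}
\end{definition}

Holonomicity is unaffected by a finite extension of the field of
coefficients. So in (1) one may replace $\Cb(s)$ by the function field of the
relevant component of the fibre.

From now on $\pi_1,\dots,\pi_m$ are fibrations with sub-algebroids
$\g_1,\dots,\g_m$, and we assume:
\begin{description}
\item[(G)] No proper sub-algebroid of $T$ contains $\g_1,\dots,\g_m$.
\end{description}
The $\g_i$ need not span $T$. For instance, the two families of lines in
$\Cb^3$ defined by $\partial_x$ and $\partial_y+x\partial_z$ satisfy (G). We
also put $\g_0=T$, which belongs to the map $\pi_0$ from $X$ to a point; for
this map $s=x$.

\subsection{The universal field}
Fix a saturated differentially closed field $\Uc\supset K$ whose cardinality
is regular and larger than that of $\Cb$. It exists because the theory of
such fields is $\omega$-stable \cite{mcgrail}. A field is \emph{small} if its
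cardinality is less than that of $\Uc$. We use only the following property.
\begin{description}
\item[(U)] Every small differential extension of a small differential
  subfield $L\subset\Uc$ embeds in $\Uc$ over $L$, and every isomorphism
  between small differential subfields extends to an automorphism of $\Uc$.
\end{description}
Embeddings and automorphisms are understood to commute with the
$\partial_a$. By (U), the field $\Uc$ is algebraically closed, and every
integrable connection of finite dimension over $\Uc$ is trivial.

Put $\Sigma=\Aut(\Uc/K)$ and, for $0\le i\le m$,
\[
  B_i=\{b\in\Uc:\g_ib=0\},\qquad K_i=\overline{KB_i},\qquad
  \Gamma_i=\Aut(\Uc/K_i),
\]
where the bar denotes algebraic closure in $\Uc$. We write $\Cc=B_0$ for the
field of constants and $\Gamma=\Gamma_0$. The field $B_i$ is algebraically
closed and stable under the $\partial_t$, so $K_i=\overline{B_i(s)}$ is a
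differential field. It is stable under $\Sigma$. Hence the subgroups
$\Gamma_i\subset\Gamma$ are normal in $\Sigma$, and so is their product
\[
  \Gamma'=\Gamma_1\Gamma_2\cdots\Gamma_m .
\]

The next lemma is the usual argument for stably embedded sets; compare
\cite[Appendix]{chatzidakis}.

\begin{lemma}\label{galois}
Let $L\supset K$ be a small differential subfield of $\Uc$.
\begin{enumerate}
\item $L$ and $K_i$ are linearly disjoint over $L\cap K_i$.
\item Every embedding $L\to\Uc$ that is the identity on $L\cap K_i$ extends
  to an element of $\Gamma_i$.
\item The fixed field of $\Gamma_i$ is $K_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A small differential field $D$ is the fixed field of $\Aut(\Uc/D)$. Indeed,
if $a\notin D$, then $a\otimes1-1\otimes a$ avoids some minimal prime of the
reduced ring $D\langle a\rangle\otimes_DD\langle a\rangle$. Minimal primes are
differential, so (U) gives an automorphism over $D$ that moves $a$.

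(1): The space of $K_i$-linear relations among finitely many elements of $L$
has a unique reduced echelon basis. This basis is fixed by $\Aut(\Uc/L)$, so
its entries lie in $L\cap K_i$.

(2): Call an embedding $\rho$ of this kind good. As $\rho$ extends to an
element of $\Sigma$, we have $\rho(L)\cap K_i=L\cap K_i$, so the inverse of
$\rho$ is also good. Let $L'\supset L$ be small. By (1) we can extend $\rho$ to
$L\cdot(L'\cap K_i)$ by the identity on $L'\cap K_i$, and by (U) we can extend
it further to a good embedding of $L'$. A transfinite back-and-forth
construction now gives an automorphism of $\Uc$ that fixes $K_i$.

(3): If $a\notin K_i$, take $L=K\langle a\rangle$, move $a$ by an automorphism
over $L\cap K_i$, and apply (2).
\end{proof}

\subsection{Wronskians}\label{wronski}
Elements $v_1,\dots,v_r\in\Uc$ are linearly independent over $B_i$ if and
only if some Wronskian $\det(\partial_s^{\alpha_a}v_b)$ is non-zero
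\cite[Ch.~II]{kolchin}. Consequently a subfield $L$ that is stable under the
$\partial_s$ is linearly disjoint from $B_i$ over $L\cap B_i$.

Let $V$ be the $B_i$-space with basis $v_1,\dots,v_r$, and choose the
$\alpha_a$ so that the Wronskian is non-zero. There are unique
$c_{\beta a}\in\Uc$ such that
\begin{equation}\label{eq:coeff}
  \partial_s^\beta v=\sum_ac_{\beta a}\,\partial_s^{\alpha_a}v
  \qquad\text{for all $\beta$ and all $v\in V$},
\end{equation}
and $V$ is the full space of solutions of \eqref{eq:coeff} in $\Uc$. We call
the $c_{\beta a}$ the \emph{coefficients} of $V$. By uniqueness they are fixed
by every element of $\Sigma$ that preserves $V$. They are also killed by every
$K$-derivation that commutes with the $\partial_a$ and preserves $V$. For a
$\Cc$-space we use these notions with $i=0$.

Let $R_i$ be the set of $f\in\Uc$ whose derivatives $\partial_s^\alpha f$ along
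$\g_i$ span a space of finite dimension over $K_i$. Let $H_i\subset R_i$ be the
set of $f$ for which \emph{all} derivatives span a space of finite dimension
over $K_i$. Both are $\Sigma$-stable differential subrings of $\Uc$. Put
\[
  Q_i=\Frac H_i,\qquad H=H_0=R_0,\qquad Q=Q_0,\qquad
  R=R_1\cap\dots\cap R_m .
\]

\begin{lemma}\label{orbit}
\begin{enumerate}
\item If $f\in R_i$, then $\Gamma_if$ spans a $B_i$-space of finite dimension,
  whose coefficients lie in $K_i$.
\item $f\in H_i$ if and only if $\Gamma_if$ spans a $\Cc$-space of finite
  dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivatives of a conjugate of $f$ satisfy the same $K_i$-linear relations
as those of $f$. So the Wronskian criterion bounds the dimension of the span.
The coefficients of a $\Gamma_i$-stable space lie in $K_i$ by
Lemma~\ref{galois}, and this gives the remaining assertions.
\end{proof}

\subsection{Picard--Vessiot rings}\label{pv}
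We recall the following facts from \cite[Ch.~1 and App.~D]{put}. The ring
$H_i$ is a directed union of Picard--Vessiot rings $\Oc$ over $K_i$, each
stable under $\Gamma_i$. Such a ring has no differential ideal other than $0$
and $\Oc$. Since $K_i$ is algebraically closed, the Galois group $G$ is a
connected linear algebraic group over $\Cc$, and there is a $G$-equivariant
isomorphism
\[
  \Oc\cong K_i\otimes_\Cc\Cc[G].
\]
In particular $\Oc$ is a normal noetherian domain, and it has no $G$-stable
ideal other than $0$ and $\Oc$. A subgroup of $G$ with fixed field $K_i$ is
Zariski dense. The divisor class group of $\Oc$ is finite, and by Rosenlicht's
theorem every unit of $\Oc$ is a character of $G$ times an element of $K_i$;
see \cite{fossum}.

Let $\Ac=\{a\in\Uc:Ta\subset K_0\}$ be the space of abelian integrals in $\Uc$.
Part (1) below is a form of the theorem of Harris and Sibuya \cite{harris}.

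\begin{lemma}\label{units}
\begin{enumerate}
\item If $q\in Q_i^\times$ and all $\partial_aq/q$ lie in $H_i$, then they lie
  in $K_i$.
\item Let $y\in H^N$ satisfy $\gamma y-y\in K_0^N$ for all $\gamma\in\Gamma$.
  Let $y_1,\dots,y_r$ be a basis of the $\Cc$-span of these differences, and
  write $\gamma y-y=\sum\tau_j(\gamma)y_j$. Then there are $a_j\in\Ac$, linearly
  independent over $\Cc$ modulo $K_0$, such that
  $\gamma a_j-a_j=\tau_j(\gamma)$ and $y-\sum a_jy_j\in K_0^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The ideal $\{c\in H_i:cq\in H_i\}$ is non-zero and differential, so
$q\in H_i$. Likewise $q^{-1}\in H_i$. By Rosenlicht's theorem $\Gamma_i$
multiplies $q$ by constants, hence it fixes $\partial_aq/q$.

(2): Choose $\Oc\subset H$ containing the entries of $y$. By density the
$\tau_j$ extend to linearly independent additive characters of $G$. Let
$a_j\in\Oc$ be the corresponding elements of $\Cc[G]$. Then $\Gamma$ fixes the
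derivatives of the $a_j$, and it fixes $y-\sum a_jy_j$.
\end{proof}

\subsection{Passing to and from functions}\label{ritt}
The field of meromorphic germs at a point of $U$ is small, so we may embed it
in $\Uc$ over $\Cb(X)$. It is linearly disjoint from $\Cc$ over $\Cb$. Thus a
germ that lies in $K_0$ is algebraic.

\begin{lemma}\label{baire}
A holomorphic function $f$ is holonomic along $\pi_i$ if and only if
$f\in R_i$. It is holonomic if and only if $f\in H$.
\end{lemma}
\begin{proof}
The function $f(\cdot,t)$ is holonomic exactly when there is an $N$ such that,
for each $a$, the functions $s^\alpha\partial_{s_a}^lf(\cdot,t)$ with
$|\alpha|,l\le N$ are linearly dependent over $\Cb$. For fixed $N$ this
condition is the vanishing of Wronskians identically in $s$, so it defines an
analytic subset of $D''$. If the union of these subsets is not thin, one of
them is $D''$, and the corresponding Wronskians vanish identically. Their
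vanishing in $\Uc$ says that $f$ satisfies, for each $a$, a non-trivial linear
equation in $\partial_{s_a}$ over $B_i(s)$. This is equivalent to $f\in R_i$.
All steps can be reversed, and $i=0$ gives the last assertion.
\end{proof}

To return from $\Uc$ to functions we use Ritt's theorem of zeros
\cite[Th.~2]{pavlov}: if $L$ is a differential field of meromorphic functions
on a domain in $\Cb^n$, then every non-zero differential $L$-algebra that is
differentially finitely generated admits a differential $L$-homomorphism to
the meromorphic functions on a subdomain. So a finite system of differential
polynomial equations and inequations over $\Cb(X)\langle f\rangle$ that is
solvable in $\Uc$ has a holomorphic solution on a subdomain of $U$. Each of
the conditions $b\in B_i$, $y\in K_i$ and $g\in H$ is witnessed by such a system
in finitely many further unknowns. In the holomorphic solution, $b$ is a
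function of $t$ alone, $y$ is algebraic on the general fibre of $\pi_i$, and
$g$ is holonomic. We call this step \emph{specialization}.

\section{Generating sub-algebroids}\label{sec:gen}
\subsection{Finite generation}
Gabber's theorem \cite{gabber} concerns a filtered $\Qb$-algebra whose graded
ring is commutative and noetherian. It states that for a finitely generated
module, with a good filtration, the radical of the annihilator of the graded
module is closed under the Poisson bracket. We use it as in
\cite[\S 6.1]{kallstrom}, but for a module of K\"ahler differentials.

\begin{prop}\label{finite}
If $f\in R$, then $\Cb(X)\langle f\rangle$ is a finitely generated field over
$\Cb$.
\end{prop}
\begin{proof}
Let $\delta:\Uc\to\Omega_{\Uc/K}$ be the universal derivation. Lie derivatives
make $\Omega_{\Uc/K}$ a module over $\Dc=\Uc[\partial_1,\dots,\partial_n]$, and
$\partial\delta=\delta\partial$ for $\partial\in T$. Let $J$ be the radical
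ideal that Gabber's theorem attaches to the cyclic module $\Dc\,\delta f$.

Let $\partial\in\g_i$. There is a monic operator $p\in K_i[\partial]$ with
$pf=0$. Applying $\delta$, and using that $K_i$ is algebraic over $KB_i$, we
get
\[
  p\,\delta f\in\Uc\,\delta b_1+\dots+\Uc\,\delta b_r\qquad
  \text{for some }b_1,\dots,b_r\in B_i .
\]
The right side is stable under $\partial$, because $\partial\delta b_j=0$. Hence
$qp\,\delta f=0$ for some monic $q\in\Uc[\partial]$, and the symbol of
$\partial$ lies in $J$.

The elements of $T$ whose symbols lie in $J$ form a sub-algebroid, which is $T$
by (G). Therefore $\Dc\,\delta f=\sum\Uc\,\delta(\partial^\alpha f)$ has finite
dimension, and $\Cb(X)\langle f\rangle$ has finite transcendence degree. Let
$L_r$ be generated over $\Cb(X)$ by the derivatives of $f$ of order at most
$r$. For some $r$ the field $L_{r+1}$ is algebraic over $L_r$. Then
$\partial_aL_r\subset L_{r+1}$ implies $\partial_aL_{r+1}\subset L_{r+1}$, so
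$L_{r+1}=\Cb(X)\langle f\rangle$.
\end{proof}

\subsection{Chains}
The following construction is familiar from \cite{campana} and from the Segre
sets of \cite{baouendi}. Let $L$ be a finitely generated field over an
algebraically closed field $F$ of characteristic $0$. Let $L_1,\dots,L_m$ be
intermediate fields that are algebraically closed in $L$, and put
$L_0=\bigcap L_i$. Choose a non-singular affine model $P$ of $L$, so small that
the inclusions $L_i\subset L$ come from smooth morphisms $q_i:P\to P_i$ whose
non-empty geometric fibres are irreducible. For a word $w=(i_1,\dots,i_r)$ put
\[
  C_w=\{(p_0,\dots,p_r)\in P^{r+1}:q_{i_k}(p_{k-1})=q_{i_k}(p_k)
  \text{ for }1\le k\le r\}.
\]
This variety is irreducible, since it is built from $P$ by smooth surjections
with irreducible fibres. Let $Z_w\subset P\times P$ be the closure of the set
of pairs $(p_0,p_r)$.

\begin{lemma}\label{chains}
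For some word $w$, the generic fibre of the first projection $Z_w\to P$ has
dimension at least $\trdeg(L/L_0)$.
\end{lemma}
\begin{proof}
Choose $w$ so that $Z=Z_w$ has maximal dimension. Since $Z_w\subset Z_{iw}$,
where $iw$ is $w$ with the letter $i$ put in front, we have $Z=Z_{iw}$. So $Z$
is the inverse image of a closed subset of $P_i\times P$. Its generic fibre, a
subvariety of $P\otimes_FL$, is therefore defined over every $L_i$. Its
smallest field of definition then lies in $L_0$. It contains the tautological
point of $P(L)$, because $Z$ contains the diagonal. Hence it contains the locus
of that point over $L_0$, which has dimension $\trdeg(L/L_0)$.
\end{proof}

Our first application is an algebraic form of the separate algebraicity
theorem of \cite{merker}.

\begin{prop}\label{intersect}
$K_1\cap\dots\cap K_m=K_0$. In other words, the fixed field of $\Gamma'$ is
$K_0$.
\end{prop}
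\begin{proof}
Let $h\in\bigcap_{i\ge1}K_i\subset R$. The field $L=\Cb(X)\langle h\rangle$ is
finitely generated over $\Cb$ by Proposition~\ref{finite}. We apply
Lemma~\ref{chains} with $F=\Cb$ and $L_i=L\cap B_i$. By (G) we have
$L_0=L\cap\Cc$. Since $L\subset K_i$, linear disjointness gives
\[
  \trdeg(L/L_i)=\trdeg(LB_i/B_i)=\rk\g_i .
\]
So the $\partial_s$ span $\Der_{L_i}(L)$. After shrinking $P$, the vector
fields $\partial_1,\dots,\partial_n$ define a regular foliation of rank $n$ on
$P$, and each fibre of each $q_i$ lies in one of its leaves. The end points of
the chains that start at a given point thus lie in a single leaf. A leaf is a
countable union of submanifolds of dimension $n$, so it contains no
constructible set of larger dimension. Hence $\trdeg(L/L_0)\le n$. But
$x_1,\dots,x_n$ are algebraically independent over $L_0$, so $h$ is algebraic
over $L_0(x)\subset K_0$.
\end{proof}

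\begin{prop}\label{product}
Let $L\subset\Uc$ be a differential field that is finitely generated as a field
over $K$. Then every $\gamma\in\Gamma$ agrees on $L$ with an element of
$\Gamma'$.
\end{prop}
\begin{proof}
Put $F=\overline{L\cap K_0}$ and replace $L$ by $LF$. Then $L\cap K_0=F$ by
Lemma~\ref{galois}(1). The differential fields $L_i=L\cap K_i$ are
algebraically closed in $L$, and their intersection is $F$ by
Proposition~\ref{intersect}. So $Z_w=P\times P$ for some word $w$.

The function field of $C_w$ is the fraction field of
$L\otimes_{L_{i_1}}L\otimes\cdots\otimes_{L_{i_r}}L$, so it is a differential
field. Embed it in $\Uc$ over the first factor. This gives embeddings
$\rho_0=\mathrm{id},\rho_1,\dots,\rho_r$ of $L$ such that $\rho_k=\rho_{k-1}$ on
$L_{i_k}$, and such that $L$ and $\rho_r(L)$ are algebraically independent over
$F$. If $\rho_{k-1}$ is induced by $\gamma_{k-1}\in\Gamma'$, then
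$\gamma_{k-1}^{-1}\rho_k$ extends to an element of $\Gamma_{i_k}$ by
Lemma~\ref{galois}(2). By induction $\rho_r$ is induced by some
$\gamma_r\in\Gamma'$.

Now choose an $F$-embedding $\tau$ of $L$ whose image is algebraically
independent of $L\cdot\gamma(L)$ over $F$. Each of the pairs
$(\mathrm{id},\gamma_r)$, $(\mathrm{id},\tau)$ and $(\gamma,\tau)$ embeds the
domain $L\otimes_FL$ in $\Uc$. By (U) there are $\alpha,\beta\in\Sigma$ carrying
the first embedding to the second and to the third. On $L$ we then have
\[
  \alpha\gamma_r\alpha^{-1}=\tau=(\beta\gamma_r\beta^{-1})\gamma .
\]
The assertion follows, since $\Gamma'$ is normal in $\Sigma$.
\end{proof}

\subsection{Holonomic elements and their quotients}
We shall need E.~Kolchin's Galois theory \cite[Ch.~VI]{kolchin}. Let $M/F$ be a
finitely generated extension of small differential fields with the same
algebraically closed field of constants. It is \emph{strongly normal} if
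$\rho(M)\Cc=M\Cc$ for every $F$-embedding $\rho:M\to\Uc$. Such an extension has
an algebraic Galois group, connected if $F$ is algebraically closed, and the
Galois correspondence holds. Extending the base replaces the group by a closed
subgroup. The extension is Picard--Vessiot if and only if the group is linear.

\begin{prop}\label{quotients}
\begin{enumerate}
\item $H_1\cap\dots\cap H_m=H$.
\item Let $L\subset Q_1\cap\dots\cap Q_m$ be a differential field that is
  finitely generated as a field over $K$. Then $L\subset Q$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): The intersection contains $H$ and is stable under $\Gamma$. Let $f$ be one
of its elements. Applying Lemma~\ref{orbit}(2) to $\Gamma_m,\dots,\Gamma_1$ in
turn, we see that $\Gamma'f$ spans a $\Cc$-space of finite dimension. Its
coefficients lie in $K_0$ by Proposition~\ref{intersect}, so $f\in H$.

(2): a) \emph{$L$ lies in a strongly normal extension.} Let $h=g/g'$ with
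$g,g'\in H_i$. The field $\Cc(\Gamma_ih)$ lies in the field generated by the
finite-dimensional span of $\Gamma_ig$ and $\Gamma_ig'$. So it is generated over
$\Cc$ by finitely many conjugates of $h$. Write $L=K(a)$ for a finite tuple
$a$, and use this remark for $\Gamma_m,\dots,\Gamma_1$ in turn. Since
$\Gamma a=\Gamma'a$ by Proposition~\ref{product}, we obtain
\[
  \Cc(\Gamma a)=\Cc(a_1,\dots,a_N),\qquad a_1=a,\quad a_j\in\Gamma a .
\]
Let $C$ be the algebraic closure of the field of constants of
$K(a_1,\dots,a_N)$. Put $F=\overline{KC}$ and $M=F(a_1,\dots,a_N)$. The field of
constants of $M$ is $C$, so $M$ is linearly disjoint from $F\Cc$ over $F$. Hence
$M\cap K_0=F$. By Lemma~\ref{galois}(2), every $F$-embedding of $M$ is induced by
an element of $\Gamma$, and $\Gamma$ preserves $M\Cc$. Thus $M/F$ is strongly
normal, with a connected group $G$.

b) \emph{$G$ is linear.} By Chevalley's theorem $G$ is an extension of an
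abelian variety $A$ by a linear group. Let $M'\subset M$ be the subextension
with group $A$, and fix $i\ge1$. Since $M\subset Q_i$, there is a small
algebraically closed differential field $D$, with $F\subset D\subset K_i$, such
that $M\subset D(Y)$ for a fundamental matrix $Y$ of a connection over $D$.
Adjoin to $D$ the constants of $D(Y)$ and take the algebraic closure again.
Then $D(Y)/D$ is Picard--Vessiot. The group of $M'D/D$ is a connected closed
subgroup of $A$, and it is also a quotient of the linear group of $D(Y)/D$. So
it is trivial, and $M'\subset K_i$. This holds for all $i\ge 1$, whence
$M'\subset M\cap K_0=F$ by Proposition~\ref{intersect}. Therefore $A=0$, the
extension $M/F$ is Picard--Vessiot, and $M\subset Q$.
\end{proof}

\section{One fibration}\label{sec:one}
\subsection{The exponential decomposition}
Fix $i\ge1$. Let $S_i\subset R_i$ be the ring of those $f$ for which
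$K_i\langle f\rangle$ has finite transcendence degree over $K_i$. By
Proposition~\ref{finite} we have $R\subset S_i$. Consider the multiplicative
groups
\begin{align*}
  E_i&=\{e\in\Uc^\times:\ \partial e/e\in K_i\text{ for }\partial\in\g_i,
       \quad \partial e/e\in H_i\text{ for }\partial\in T\},\\
  E_i^0&=\{e\in\Uc^\times:\ \partial e/e\in K_i\text{ for }\partial\in T\}.
\end{align*}
The quotient $\Lambda_i=E_i/E_i^0$ is torsion free. The elements of $E_i^0$ are
units of $H_i$, so $eH_i$ depends only on the class of $e$ in $\Lambda_i$. Each
$eH_i$ is stable under $T$.

\begin{prop}\label{onefib}
\[
  S_i=\bigoplus_{e\in\Lambda_i}eH_i .
\]
\end{prop}

Thus $S_i$ is a differential ring graded by $\Lambda_i$. An element of one of
the summands will be called \emph{$i$-homogeneous}. The group $\Sigma$ permutes
the summands, so it preserves this property.

\subsection{Proof of Proposition~\ref{onefib}}
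\begin{lemma}\label{lie}
Let $\af$ be a Lie algebra of finite dimension over $\Cc$. Let $V$ be an
indecomposable representation of $\af$, of finite dimension $d$, over an
algebraically closed field $B\supset\Cc$. Put $\chi(\xi)=\tr(\xi|V)/d$. Then the
operators $\xi-\chi(\xi)$, $\xi\in\af$, generate a $\Cc$-algebra of finite
dimension.
\end{lemma}
\begin{proof}
The eigenvalues of $\operatorname{ad}\xi$ lie in $\Cc$. So if we group the
generalized eigenspaces of $\xi$ in $V$ by the class of the eigenvalue in
$B/\Cc$, we get a decomposition into subrepresentations. Hence all eigenvalues
lie in one class. This class contains their mean $\chi(\xi)$. Thus
$\xi-\chi(\xi)$ is annihilated by a non-zero polynomial over $\Cc$. Since $\chi$
vanishes on brackets, $\xi\mapsto\xi-\chi(\xi)$ is a representation, and the
Poincar\'e--Birkhoff--Witt theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onefib}]
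It is clear that $eH_i\subset S_i$.

a) Let $f\in S_i$, and let $V$ be the $B_i$-span of $\Gamma_if$. It has a finite
basis of conjugates of $f$, so $L=\overline{K_i\langle V\rangle}$ has finite
transcendence degree over $K_i$. Let $\af$ be the $\Cc$-space of
$K_i$-derivations $L\to\Uc$ that commute with the $\partial_a$. By
Lemma~\ref{orbit}(1), $V$ is the full solution space of a linear system over
$K_i$. So $\af$ preserves $V$, hence also $L$. Thus $\af$ is a Lie algebra, and
it acts $B_i$-linearly on $V$.

The elements of $\af$ are the horizontal linear forms on the connection
$\Uc\otimes_L\Omega_{L/K_i}$. This connection has finite dimension, so it is
trivial. Therefore $\af$ has finite dimension, and an element of $L$ that is
killed by $\af$ lies in $K_i$. By \S\ref{wronski} it follows that
\begin{equation}\label{eq:stable}
  \text{every finite-dimensional $\af$-stable $\Cc$-subspace of $L$ lies in $H_i$.}
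\end{equation}

b) Let $V'$ be an indecomposable summand of $V$, with $d$ and $\chi$ as in
Lemma~\ref{lie}. Let $e\in L$ be a $d$th root of a non-zero Wronskian, along
$\g_i$, of a basis of $V'$. Then $\xi e=\chi(\xi)e$ for $\xi\in\af$, and so
\[
  \xi(\partial e/e)=\partial\chi(\xi)\in K_i,\qquad\partial\in T .
\]
The right side vanishes when $\partial\in\g_i$, because $\chi(\xi)\in B_i$. By a)
and \eqref{eq:stable} we conclude that $e\in E_i$. For $v\in V'$ we have
$\xi(v/e)=(\xi v-\chi(\xi)v)/e$. So $v/e\in H_i$ by Lemma~\ref{lie} and
\eqref{eq:stable}. This proves that $f\in\sum eH_i$.

c) The sum is direct. For $e\in E_i$ the map $\gamma\mapsto\gamma e/e$ is a
homomorphism $\Gamma_i\to B_i^\times$. Its values lie in $\Cc^\times$ exactly when
$e\in E_i^0$. Let $e_1,\dots,e_r$ have distinct classes in $\Lambda_i$. The group
$B_i^\times/\Cc^\times$ is torsion free, and finitely many non-trivial
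homomorphisms to a torsion free abelian group are simultaneously non-trivial on
some element. So there is a $\gamma\in\Gamma_i$ for which the elements
$b_j=\gamma e_j/e_j$ are distinct modulo $\Cc^\times$. The operator $\gamma$ is
$B_i$-linear. By Lemma~\ref{orbit}(2), every element of $e_jH_i$ is a sum of
generalized eigenvectors of $\gamma$ with eigenvalues in $b_j\Cc^\times$. These
sets of eigenvalues are disjoint.
\end{proof}

\section{The structure theorem}\label{sec:main}
\subsection{Statement and first consequences}
\begin{thm}\label{main}
Let $\pi_1,\dots,\pi_m$ be fibrations of $X$ satisfying \textup{(G)}, and let $f$
be holomorphic on a domain $U\subset X$. The following are equivalent:
\begin{enumerate}
\item $f$ is holonomic along each $\pi_i$.
\item On some subdomain of $U$ one has
  $f=g_1e^{u_1}+\dots+g_re^{u_r}$, where every $g_j$ is holonomic and every
  $u_j$ is an iterated integral that is abelian along each $\pi_i$.
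\end{enumerate}
\end{thm}

The exponential of an abelian integral is holonomic. So we can always arrange
that the $g_j$ are non-zero and that no difference $u_j-u_k$, $j\ne k$, is an
abelian integral. The terms are then uniquely determined by $f$:

\begin{lemma}\label{unique}
Let $v_1,\dots,v_r$ be holonomic germs, no two of which differ by an abelian
integral. Then the $e^{v_j}$ are linearly independent over the ring of holonomic
germs.
\end{lemma}
\begin{proof}
Otherwise take a shortest relation over $Q$. Divide it by one of its terms and
differentiate. By minimality the ratio of any two terms is constant. So
$e^{v_j-v_k}\in Q$ for some $j\neq k$, and $v_j-v_k$ is an abelian integral by
Lemma~\ref{units}(1).
\end{proof}

\begin{cor}\label{branches}
Let $f$ be holonomic along each $\pi_i$. There is an algebraic hypersurface
$S\subset X$ such that $f$ continues analytically along every path in
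$X\setminus S$. The function $f$ is holonomic if and only if its branches at a
point span a vector space of finite dimension.
\end{cor}
\begin{proof}
The holonomic functions $g_j$ and $u_j$ continue outside some hypersurface $S$,
and the branches of a holonomic function span a space of finite dimension. This
gives the first assertion and the necessity in the second.

Suppose that the branches of $f$ span a space $W$ of finite dimension. Let
$ge^u$ be a term of the decomposition, normalized as above. It suffices to show
that $u$ is an abelian integral. By Lemma~\ref{unique}, only finitely many
exponents occur in $W$, modulo abelian integrals. So $\pi_1(X\setminus S)$ has a
subgroup $\Pi$ of finite index such that $\gamma u-u$ is an abelian integral for
all $\gamma\in\Pi$. These abelian integrals span a space of finite dimension.
After shrinking $\Pi$ we may assume that it fixes their differentials.

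Let $\gamma\in\Pi$ and put $a=\gamma u-u$. Then $\gamma^ku-u-ka$ is constant for
all $k\geq0$. Consider the term of $\gamma^kf\in W$ with exponent $u$. It shows
that the functions $e^{ka}\gamma^k(g)$ lie in one space of finite dimension, and
so do the functions $\gamma^k(g)$. If $e^a$ were not constant, there would be a
valuation on the field of germs, trivial on $\Cb$, with non-zero value on $e^a$.
This is impossible, because such a valuation takes finitely many values on a
$\Cb$-space of finite dimension. So $a$ is constant, and $\Pi$ fixes $du$.

On a finite cover of a Zariski open subset of $X$, the coefficients of $du$ are
therefore single-valued. Being iterated integrals, they solve successive
extensions of trivial connections if the cover is large enough. These have
regular singularities, so their single-valued solutions are algebraic
\cite[II.5.9]{deligne}.
\end{proof}

The coordinate fibrations of $\Cb^n$ satisfy (G), so we get:

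\begin{cor}\label{entire}
An entire or meromorphic function on $\Cb^n$ that is holonomic in each variable
separately is holonomic. \qed
\end{cor}

\subsection{Proof of Theorem~\ref{main}}
We first make the $m$ gradings of Section~\ref{sec:one} compatible, and then
find one exponential factor that serves for all of them.

\begin{lemma}\label{multi}
Every $f\in R$ is a finite sum of elements of $R$ that are $i$-homogeneous for
all $i\geq 1$.
\end{lemma}
\begin{proof}
Fix $i$ and write $f=f_1+\dots+f_r$, where the $f_a$ are $i$-homogeneous of
distinct degrees $\lambda_a\in\Lambda_i$. By induction on $i$ it is enough to
prove two things: the $f_a$ lie in $R$, and they are $j$-homogeneous if $f$ is.

A character $\theta:\Lambda_i\to\Cb^\times$ defines a differential
$K$-automorphism of $S_i$, which multiplies the part of degree $\lambda$ by
$\theta(\lambda)$. By (U), some element of $\Sigma$ takes $f$ to
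\[
  f^\theta=\sum\theta(\lambda_a)f_a .
\]
Hence $f^\theta\in R$. The $f^\theta$ span $W=\sum\Cb f_a$, because the
$\lambda_a$ are distinct. So $W\subset R$.

If $f$ is $j$-homogeneous, then so is every $f^\theta$. Only finitely many
summands of $S_j$ meet $W\setminus0$. The set of all $f^\theta$ is the image of a
torus, because $\Lambda_i$ is torsion free, so it is irreducible. It therefore
lies in a single summand, and so does $W$.
\end{proof}

\begin{lemma}\label{glue}
Let $f\in R$ be non-zero and $i$-homogeneous for all $i\geq1$. Then $f=ge$ with
$g\in H$ and $e\in E_1\cap\dots\cap E_m$.
\end{lemma}
\begin{proof}
Write $f=e_ig_i$ with $e_i\in E_i$ and $g_i\in H_i$. Then
\begin{equation}\label{eq:dlog}
  \omega_a:=\partial_af/f=\partial_ae_i/e_i+\partial_ag_i/g_i\in Q_i .
\end{equation}
By Propositions~\ref{finite} and~\ref{quotients}(2), the $\omega_a$ lie in the
fraction field of a Picard--Vessiot ring $\Oc\subset H$ over $K_0$. For each
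$i\ge 1$ choose a Picard--Vessiot ring $\Oc_i\subset H_i$ over $K_i$ that contains
$\Oc$, $g_i$ and all $\partial_ae_i/e_i$. We shall recover $g$ from the residues
of $df/f$ on $\operatorname{Spec}\Oc$. Let $\pf\subset\Oc$ be a prime of height
$1$, and let $z\in\Oc$ generate $\pf\Oc_\pf$.

a) \emph{For some $i$, the element $z$ is not invertible in
$A_i=(\Oc\setminus\pf)^{-1}\Oc_i$.} Suppose the contrary. Then for each $i$ there
is a $c_i\in\Oc\setminus\pf$ with $c_i/z\in H_i$. The $\Gamma_i$-conjugates of
$c_i/z$ span a finite-dimensional $\Cc$-subspace of $\Frac\Oc$, so together they
have finitely many polar primes. Thus the orbit $\Gamma_i\pf$ is finite. The
$\Gamma_i$ are normal, so $\Gamma'\pf$ is finite too. The product of the primes in
this orbit is a non-zero proper ideal of $\Oc$ that is stable under $\Gamma'$. By
Proposition~\ref{intersect} the image of $\Gamma'$ is dense in the Galois group of
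$\Oc$. This contradicts \S\ref{pv}.

b) Choose $i$ as in a), and let $\qf$ be a minimal prime of $zA_i$. Then
$(A_i)_\qf$ is a discrete valuation ring, with valuation $\nu$, say. It is stable
under $T$ and dominates $\Oc_\pf$, so its intersection with $\Frac\Oc$ is
$\Oc_\pf$. The element $g_i^{\nu(z)}z^{-\nu(g_i)}$ is a unit in this ring. With
$\mu_\pf=\nu(g_i)/\nu(z)\in\Qb$, equation \eqref{eq:dlog} now gives
\[
  \omega_a-\mu_\pf\,\partial_az/z\in\Oc_\pf\qquad(1\le a\le n).
\]
If no $\omega_a$ has a pole at $\pf$, this holds with $\mu_\pf=0$, and we take
that value.

The class group of $\Oc$ is finite. So there are $N\ge1$ and $h\in\Frac\Oc$ such
that $h$ has divisor $N\sum\mu_\pf\,\pf$. Let $g\in\Uc$ be an $N$th root of $h$,
and put $e=f/g$. Then
\[
  \partial_ae/e=\omega_a-\frac{\partial_ah}{Nh}\in\bigcap_\pf\Oc_\pf=\Oc .
\]

c) Now let $i\geq 1$ be arbitrary. The element $(e/e_i)^N=g_i^N/h$ lies in $Q_i$,
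and its logarithmic derivatives lie in $H_i$. Lemma~\ref{units}(1) shows that
$e/e_i\in E_i^0$. Hence $e\in E_i$ and $g=g_ie_i/e\in H_i$. Finally $g\in H$ by
Proposition~\ref{quotients}(1).
\end{proof}

Define the space of exponents by
\[
  \Ic=\{u\in H:\ \g_iu\subset K_i\text{ for }1\le i\le m\}.
\]
It is stable under $\Gamma$ and contains $\Ac$. If $e\in\bigcap E_i$, then the
closed form $de/e$ has coefficients in $\bigcap H_i=H$, and any primitive of it
in $\Uc$ belongs to $\Ic$.

\begin{lemma}\label{unipotent}
For $u\in\Ic$, the group $\Gamma$ acts unipotently on the span $W$ of $\Gamma u$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma_i$ and $v\in W$. Then $\g_i$ kills $\gamma v-v$, so this
element lies in $B_i$ and is fixed by $\Gamma_i$. Hence every irreducible
subquotient of the $\Gamma$-module $W$ has a non-zero vector fixed by $\Gamma_i$.
Since $\Gamma_i$ is normal, it acts trivially on the subquotient. So does
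$\Gamma'$, and then so does $\Gamma$ by Proposition~\ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(2)\Rightarrow(1)$: Each $e^{u_j}$ is holonomic along $\pi_i$, and $R_i$ is a ring
containing $H$. Now use Lemma~\ref{baire}.

$(1)\Rightarrow(2)$: By Lemma~\ref{baire} we have $f\in R$.
Lemmas~\ref{multi} and~\ref{glue} give an identity in $\Uc$,
\begin{equation}\label{eq:inU}
  f=\sum g_je_j,\qquad g_j\in H,\quad de_j=e_j\,du_j,\quad u_j\in\Ic .
\end{equation}
By Lemma~\ref{unipotent}, the connection over $K_0$ spanned by the derivatives of
$u_j$ has a unipotent Galois group. So it is a successive extension of trivial
connections. It thus has a basis $(v_a)$ with $dv_a=\sum_{b<a}v_b\,\omega_{ab}$,
where the forms $\omega_{ab}$ have coefficients in $K_0$. We specialize all these
relations as in \S\ref{ritt}. Then $u_j$ becomes an iterated integral that is
abelian along each $\pi_i$, the element $e_j$ becomes a constant multiple of
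$e^{u_j}$, and $g_j$ becomes a holonomic function.
\end{proof}

\section{Curve tests}\label{sec:curves}
\subsection{Lines}
For $v\in\Cb^n\setminus0$ we say that $f$ is holonomic \emph{in the direction}
$v$ if it is holonomic along the projection $\Cb^n\to\Cb^n/\Cb v$.

\begin{thm}\label{lines}
Let $n\ge2$ and $\Xi\subset\Cb^n\setminus0$. The following are equivalent:
\begin{enumerate}
\item Every holomorphic function on a domain in $\Cb^n$ that is holonomic in all
  directions $v\in\Xi$ is holonomic.
\item $\Xi$ is not contained in a union of two linear hyperplanes.
\end{enumerate}
\end{thm}

Any $2n-2$ vectors lie in a union of two hyperplanes, whereas $2n-1$ vectors in
general position do not. Using $x_1,\dots,x_n$ as coordinates, and the inverse
images of lines as curves, we obtain the test on an arbitrary variety.

\begin{cor}\label{curvetest}
A holomorphic function on a domain $U\subset X$ is holonomic if its restriction to
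every branch in $U$ of every algebraic curve is holonomic. \qed
\end{cor}

\begin{example}
For other families of curves no number of fibrations need suffice. Let
$E=\Cb/\Zb[i]$, with Weierstrass functions $\sigma$ and $\zeta$, so that
$\zeta(z+\lambda)=\zeta(z)+\pi\bar\lambda$ for $\lambda\in\Zb[i]$. On $E\times E$
consider a branch of
\[
  f=\sigma(z+iw)/\sigma(z-iw).
\]
Let $a,b$ be coprime integers and put $\alpha=a+ib$. On the elliptic curve
$(z,w)=(z_0+a\tau,w_0+b\tau)$ the logarithmic derivative of $f$ has the form
$\alpha\zeta(c+\alpha\tau)-\bar\alpha\zeta(c'+\bar\alpha\tau)$, which is an elliptic
function of $\tau$. So $f$ is holonomic along each of the infinitely many
fibrations $bz-aw:E\times E\to E$. It is not holonomic, because continuation along
$z\mapsto z+1$ multiplies it by $e^{2\pi iw}$.
\end{example}

\subsection{Proof of Theorem~\ref{lines}}
\begin{lemma}\label{ostrowski}
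Suppose that $\g_i$ has rank $1$. Then $K_0\cap B_i=\overline{\Cc(t)}$ and
$\Ac\cap K_i=K_0+(\Ac\cap B_i)$.
\end{lemma}
\begin{proof}
The first equality holds because $K_0=\overline{\Cc(s,t)}$. Let
$a\in\Ac\cap K_i$ with $a\notin K_0$. If $K_0(a)$ and $K_0$ had the same
$\partial_s$-constants, then $K_0(a)$ would be linearly disjoint from $K_0B_i$ over
$K_0$, contrary to $a\in K_i$. But a transcendental primitive creates new constants
only when its derivative already has a primitive in the ground field
\cite[Ch.~1]{put}. So $a-y\in B_i$ for some $y\in K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
$(1)\Rightarrow(2)$: Suppose that $\Xi\subset\ker\ell_1\cup\ker\ell_2$, where we may
take the linear forms $\ell_1,\ell_2$ to be independent. Then $\ell_1^{\ell_2}$ is
holonomic in all directions in $\Xi$. It is not holonomic, since its branches are
linearly independent.

$(2)\Rightarrow(1)$: For each $v$, the pairs of hyperplanes whose union contains $v$
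form a closed subset of a projective variety. So (2) holds for a finite subset
$\{v_1,\dots,v_m\}$ of $\Xi$. These vectors span $\Cb^n$, so the corresponding
fibrations satisfy (G). By \eqref{eq:inU} and Lemma~\ref{baire} it is enough to prove
that $\Ic=\Ac$. Suppose that this fails.

a) By Lemma~\ref{unipotent} there is a $u\in\Ic\setminus\Ac$ with
$\gamma u-u\in\Ac$ for all $\gamma\in\Gamma$. Lemma~\ref{units}(2) gives
\[
  du=\omega_0+a_1\omega_1+\dots+a_r\omega_r,\qquad r\ge1 .
\]
Here the forms $\omega_j$ have coefficients in $K_0$, the forms
$\omega_1,\dots,\omega_r$ are linearly independent over $\Cc$, and the $a_j$ have
linearly independent classes in
\[
  \mathsf H=\Ac/K_0=H^1_{dR}(K_0/\Cc).
\]
Put $\mathsf H_i=(\Ac\cap K_i)/K_0$. For a linear form $\phi$ on $\mathsf H$ put
$\omega_\phi=\sum_{j\ge1}\phi(a_j)\omega_j$. We claim that
\begin{equation}\label{eq:phi}
  \phi(\mathsf H_i)=0\quad\Longrightarrow\quad\omega_\phi(v_i)=0 .
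\end{equation}
Since $du(v_i)\in K_i$, the conclusion holds for the linear forms
$a\mapsto\gamma a-a$ with $\gamma\in\Gamma_i$. Their common kernel is $\mathsf H_i$.
So on the span of the $a_j$, every $\phi$ that kills $\mathsf H_i$ is a linear
combination of them. This proves \eqref{eq:phi}.

b) \emph{There are a linear form $\phi$ with $\phi(a_1)\ne0$ and a non-constant
polynomial $p\in\Cc[x]$ such that $\phi(\mathsf H_i)=0$ whenever
$\partial_{v_i}p\ne0$.}

The group $\Gal(K_0/\Cc(x))$ acts on $\mathsf H$ with finite orbits. Choose an
irreducible representation $\rho$ whose isotypic projector $\varepsilon$ satisfies
$\varepsilon(a_1)\ne0$. Let $(s,t)$ be linear coordinates adapted to $v_i$. By
Lemma~\ref{ostrowski}, $\mathsf H_i$ consists of the classes of closed forms in $dt$
with coefficients in $F_i=\overline{\Cc(t)}$.

Suppose first that $\rho$ is trivial. Then $\varepsilon(\mathsf H)$ is
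$H^1_{dR}(\Cc(x)/\Cc)$. This space has a basis of classes $dp/p$, where $p$ runs
through the irreducible polynomials up to scalars. Choose a $p$ that occurs in
$\varepsilon(a_1)$, and let $\phi(a)$ be the coefficient of $dp/p$ in
$\varepsilon(a)$. The space $\varepsilon(\mathsf H_i)$ involves only polynomials in
$t$, so $\phi$ and $p$ are as required.

Suppose next that $\rho$ is non-trivial, and let $M/\Cc(x)$ be the finite Galois
extension that it defines. Affine space is simply connected, so by purity $M$ has a
non-empty branch divisor there. Let $p$ be its equation. Take for $\phi$ any linear
form that factors through $\varepsilon$ and does not kill $a_1$. If
$\phi(\mathsf H_i)\ne0$, then $\rho$ occurs in $\mathsf H_i$, and hence
$M\subset F_i(s)$. In that case $M$ comes from an extension of $\Cc(t)$, and
$\partial_{v_i}p=0$.

c) The form $\omega_\phi$ is non-zero. By \eqref{eq:phi} and b), every $v_i$ lies in
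one of the two proper subspaces $\{v:\partial_vp=0\}$ and $\{v:\omega_\phi(v)=0\}$ of
$\Cb^n$. This contradicts (2).
\end{proof}

\subsection{Two variables}
Let $\vartheta$ be a non-zero theta function of an abelian variety $J$. Let $C_1$ and
$C_2$ be compact Riemann surfaces covering the $x$-line and the $y$-line. Let
$\varphi(x)$ and $\psi(y)$ be local lifts, to the universal cover of $J$, of
morphisms $C_1\to J$ and $C_2\to J$. We call
\[
  \Theta(x,y)=\frac{\vartheta(\varphi(x)+\psi(y))}
                   {\vartheta(\varphi(x))\,\vartheta(\psi(y))}
\]
a \emph{theta quotient}, provided that none of the three factors vanishes identically.

\begin{thm}\label{two}
A holomorphic function on a domain in $\Cb^2$ is holonomic in $x$ and in $y$
separately if and only if, on some subdomain, it is a finite sum of functions
\[
  g(x,y)\,\exp\Bigl(\sum_ja_j(x)b_j(y)\Bigr)\prod_k\Theta_k(x,y)^{c_k}.
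\]
Here $g$ is holonomic, the $a_j$ and $b_j$ are abelian integrals in one variable, the
$\Theta_k$ are theta quotients, and $c_k\in\Cb$.
\end{thm}
\begin{proof}
Consider functions $u$ with a presentation
\begin{equation}\label{eq:special}
  du=\omega+\sum b_j(y)\,\alpha_j+\sum a_j(x)\,\beta_j ,
\end{equation}
where $\omega$ is an algebraic $1$-form, the $a_j$ and $b_j$ are abelian integrals in
one variable, and $\alpha_j$ and $\beta_j$ are algebraic $1$-forms in $x$ alone and in
$y$ alone. Such a function is abelian along both projections. To the presentation we
attach the $2$-form
\[
  \kappa=\sum da_j\wedge\beta_j-\sum\alpha_j\wedge db_j=-d\omega .
\]

a) A product $a(x)b(y)$ has a presentation with $\kappa=0$. For a theta quotient, put
$\zeta_l=\partial_l\log\vartheta$. Translation by a period changes $\zeta_l$ by a
constant. So $d\zeta_l$ is rational on $J$, and
$r_l=\zeta_l(z+w)-\zeta_l(z)-\zeta_l(w)$ is rational on $J\times J$. We have
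\[
  d\log\frac{\vartheta(z+w)}{\vartheta(z)\vartheta(w)}
  =\sum r_l\,(dz_l+dw_l)+\sum\zeta_l(w)\,dz_l+\sum\zeta_l(z)\,dw_l .
\]
Pulling back, we get a presentation of $\log\Theta$. This proves that the condition in
the theorem is sufficient.

On the open set where $\vartheta(z)\vartheta(w)\ne0$, the form
$\sum r_l(dz_l+dw_l)$ differs locally from $d\log\vartheta(z+w)$ by a holomorphic form.
So it defines a holomorphic connection on the line bundle of the divisor
$\vartheta(z+w)=0$. The form $\kappa$ of $\log\Theta$ therefore represents
$\pm2\pi i$ times the Chern class of the pull-back of that bundle.

b) \emph{Every exponent has a presentation.} Let $\g_1=K\partial_x$,
$\g_2=K\partial_y$ and $u\in\Ic$. The derivative $u_x$ lies in $K_1$, so $\Gamma_1$
fixes it. For $\gamma\in\Gamma_2$ we have $\gamma u-u\in B_2$. Hence, by
Proposition~\ref{intersect} and Lemma~\ref{ostrowski},
\[
  \gamma u_x-u_x\in K_1\cap B_2=K_0\cap B_2=\overline{\Cc(x)} .
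\]
By Proposition~\ref{product} this holds for all $\gamma\in\Gamma$.
Lemma~\ref{units}(2) now gives $u_x\in K_0+\sum b_j\,\overline{\Cc(x)}$, where the
$b_j\in\Ac$ are fixed by $\Gamma_1$. By Lemma~\ref{ostrowski} we may take $b_j\in B_1$.
The same argument applies to $u_y$. We specialize these relations together with
\eqref{eq:inU}. So we may assume that every $u_j$ in Theorem~\ref{main} has a
presentation \eqref{eq:special}.

c) Let $u$ have a presentation. Choose $C_1$ and $C_2$, with affine open subsets
$C_1^\circ$ and $C_2^\circ$, so that $da_j,\alpha_j$ are regular on $C_1^\circ$ and
$db_j,\beta_j$ are regular on $C_2^\circ$. We shrink these open sets when necessary.
Taking the trace of $\omega$, we see that $\kappa$ is the differential of a rational
form on $C_1\times C_2$. So its class in
\[
  H^2(C_1^\circ\times C_2^\circ)=H^1(C_1^\circ)\otimes H^1(C_2^\circ)
\]
vanishes on a Zariski open set. By the Gysin sequence it is a $\Cb$-linear combination
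of divisor classes.

Let $J$ be the Jacobian of $C_2$. Modulo fibres of the two projections, every divisor
class on $C_1\times C_2$ is the pull-back of the theta divisor by $\varphi+\psi$, for an
Abel--Jacobi map $\psi$ and some morphism $\varphi:C_1\to J$. General translations of
$\varphi$ and $\psi$ do not change this class, and they make the theta quotient
well-defined. By a), we can subtract a sum $\sum c_k\log\Theta_k$ from $u$ so that the
class of $\kappa$ becomes zero.

Next subtract $\sum b_j\int\alpha_j$. This leaves $du=\omega+\sum a_j\beta_j$ with
$\sum[da_j]\otimes[\beta_j]=0$. After absorbing algebraic terms in $\omega$, we may
assume that the classes $[da_j]$ are linearly independent. Then $\beta_j=dh_j$ with
$h_j$ rational on $C_2$, and $u-\sum a_jh_j$ is an abelian integral. Its exponential
can be absorbed in $g$.
\end{proof}

\subsection{Regular singularities}
A holonomic function $f$ on a domain in $\Cb^n$ is \emph{regular} if the connection over
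$\Cb(x)$ spanned by its derivatives has regular singularities, including at infinity.
We say that $f$ is \emph{Fuchsian in the direction} $v$ if, on some polydisc in adapted
linear coordinates, $f(\cdot,t)$ satisfies a Fuchsian equation over $\Cb(s)$ for a set of
$t$ that is not thin.

\begin{thm}\label{regular}
Let $f$ be holomorphic on a domain in $\Cb^n$ and Fuchsian in all directions in a set
$\Xi$ that is not contained in a union of two hyperplanes. Then $f$ is holonomic and
regular.
\end{thm}

Regularity is unaffected by finite extensions of the function field. So, as in
Corollary~\ref{curvetest}, a holomorphic function on a domain in any variety that is
Fuchsian on every algebraic curve solves an algebraic connection with regular
singularities.

\begin{proof}
We may assume that $n\geq 2$. By Theorem~\ref{lines} the derivatives of $f$ span a
connection $M$ of finite dimension over $\Cb(x)$. Choose linear coordinates whose axes
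belong to $\Xi$. Let $s$ be one of the coordinates and $t$ the others, and let $B$ be the
field of meromorphic functions on the corresponding polydisc $D''$.

a) Let $p=\partial_s^r+p_1\partial_s^{r-1}+\dots+p_r$ be the monic operator of least order
over $B(s)$ that kills $f$. By the Wronskian criterion it specializes to the minimal
operator of $f(\cdot,t)$ for all $t$ outside a thin set. So its specialization is Fuchsian
for a set of $t$ that is not thin. Let $q\in B[s]$ be the monic square-free polynomial
whose roots are the poles of the $p_l$. Fuchs' criterion asks that each $q^lp_l$ be a
polynomial of degree at most $l(\deg q-1)$. For general $t$ this amounts to a fixed finite
set of analytic equations in $t$. They hold on a set that is not thin, so they hold
identically. Hence $f$ generates a $\partial_s$-module over $B(s)$ with regular
singularities.

b) If $V$ is such a module of functions, then $V+\partial_{t_a}V$ is an extension of a
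quotient of $V$ by $V$, so it is again regular. Thus the image of
$B(s)\otimes_{\Cb(x)}M$ in the meromorphic functions is a regular $\partial_s$-module, and
$M$ injects into it. Let $\bar B$ be an algebraic closure of $B$, and let $N$ be the
smallest $\partial_s$-submodule of $\bar B(s)\otimes_{\Cb(x)}M$ with regular quotient. Then
$N\cap M=0$. On the other hand $N$ is stable under all field automorphisms of $\bar B$ over
$\Cb(t)$, so it is spanned by $N\cap M$. Therefore $N=0$, and $M$ is regular as a
$\partial_s$-module over $\Cb(t)(s)$.

c) Every prime divisor of $(\Pb^1)^n$ is met transversally by the general line in one of
the coordinate directions. By b), $M$ is regular along every such divisor. Deligne's
criterion states that a connection is regular if it is regular, in a transversal
direction, at the general point of each boundary divisor of one normal compactification;
see \cite[II.4]{deligne}, \cite[\S 6]{kallstrom} and \cite{andre}. So $M$ has regular
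singularities.
\end{proof}

\end{document}
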